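\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Fqbar}{\overline{\bbF}_q}
\newcommand{\ellcomp}{^{\wedge}_{\ell}}
\newcommand{\twocomp}{^{\wedge}_{2}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
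\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stable motivic stems over finite fields via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $q$ be a power of a prime $p$. We give a short proof that, after
  inverting $p$, the $(n,0)$ motivic stable stem over $\bbF_q$ is the
  sum of the topological stable stems in degrees $n$ and $n+1$. Wilson
  and {\O}stv{\ae}r obtained this for $n\leq 18$ by computer assisted
  calculations. Our argument applies to all $n\geq 0$ and corrects
  their values in stems $19$ and $20$. We also reprove their comparison
  of algebraically closed fields of characteristic $p$ with $\bbC$. We
  calculate no Ext groups, and we use neither a realization functor nor
  a lift to characteristic zero.
\end{abstract}

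\maketitle

\section{Introduction}

The stable homotopy groups of spheres $\pi_n^s$ are known only in a
range. The sphere spectrum itself has a uniform description, however:
it is the totalization of the Adams--Novikov resolution
$\MU^{\wedge\bullet+1}$, whose terms have polynomial homotopy rings. A
spectrum with a similar resolution can be compared to the sphere term by
term, without knowledge of any stable stem.

For a field $k$, write $\pi_{s,w}(k)=\SH_k(\Sigma^{s,w}\unit,\unit)$ for
the stable motivic stems. Levine proved in \cite{LevineComp} that the
constant functor $c:\SH\to\SH_k$ induces $\pi_n^s\cong\pi_{n,0}(k)$ when
$k$ is algebraically closed of characteristic zero. Wilson and
{\O}stv{\ae}r \cite{WO} carried this to positive characteristic by
comparing motivic Adams spectral sequences over the Witt vectors, and
Zargar \cite{Zargar} gave another proof using {\'e}tale realization.
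Wilson and {\O}stv{\ae}r went on to determine $\pi_{n,0}(\bbF_q)[p^{-1}]$
for $n\leq 18$ by calculating Ext groups, differentials and extensions,
with the odd primes treated in Wilson's thesis. More recently, Bachmann,
Burklund and Xu \cite{BBX} reconstructed completed cellular motivic
categories over fields of small cohomological dimension from the Galois
group, using {\'e}tale rigidity and an analysis of {\'e}tale algebraic
cobordism. Finite fields fall within the scope of their theory. In this
paper we show that the theorems of \cite{WO} need much less.

Our results are the following.

\begin{theorem}
  \label{thm:closed}
  Let $\Fbar$ be an algebraically closed field of characteristic $p>0$.
  If $w\geq 0$ or $s<w$, then
  $\pi_{s,w}(\Fbar)[p^{-1}]\cong\pi_{s,w}(\bbC)[p^{-1}]$.
\end{theorem}
\begin{proof}
  For $w\geq 0$, corollary \ref{cor:integral} describes both sides by
  the same topological formula. For $s<w$ both vanish by theorem
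  \ref{thm:morel}.
\end{proof}

The weight zero case of corollary \ref{cor:integral} gives Levine's
theorem in every characteristic.

\begin{corollary}
  \label{cor:levine}
  Let $\Fbar$ be algebraically closed of exponential characteristic $p$.
  Then $c:\pi_n^s[p^{-1}]\to\pi_{n,0}(\Fbar)[p^{-1}]$ is an isomorphism
  for all $n$.
\end{corollary}

\begin{theorem}
  \label{thm:finite}
  Let $\bbF_q$ be a finite field of characteristic $p$. For every
  $n\geq 0$ there is an isomorphism
  \begin{equation*}
    \pi_{n,0}(\bbF_q)[p^{-1}]\cong(\pi_n^s\oplus\pi_{n+1}^s)[p^{-1}].
  \end{equation*}
\end{theorem}
\begin{proof}
  Take homotopy groups in the cofiber sequence of proposition
  \ref{prop:cofiber}. Its last term has homotopy only in degree $-1$.
\end{proof}

\begin{remark}
  These statements contain \cite[1.1--1.3]{WO}. The connectivity theorem
  over finite fields, a hypothesis there, is now available; see theorem
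  \ref{thm:morel}. The removal of the bound $n\leq 18$ answers the
  question left open in \cite{WO} for $q\equiv 3\bmod 4$. It also
  contradicts the values stated there in stems $19$ and $20$ for
  $q\equiv 1\bmod 4$. We locate the error in remark \ref{rem:19}.
\end{remark}

The proof has two steps. Over an algebraically closed field, the
inclusion $\mu_{\ell^\infty}\to\bbG_m$ turns the motivic orientation of
$\MGL$ into a complex orientation, and this identifies the motivic
Adams--Novikov resolution with the topological one. Over a finite field,
motivic cohomology in positive weights satisfies Frobenius descent, and
the resolution is built from positive weights except for one copy of
motivic cohomology at the bottom.

Several ideas are borrowed. Connective covers of $\MU^{\wedge\bullet+1}$
appear in Levine's work \cite{LevineANSS}. Over $\bbC$, the formula in
theorem \ref{thm:formula} is due to Gheorghe, Isaksen, Krause and Ricka
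\cite{GIKR}; see also Pstr\k{a}gowski \cite{Pst}. Combining this
resolution with Galois descent is the strategy of \cite{BBX}, the closest
work to ours. The use of roots of unity to produce Bott elements is
classical in $K$-theory, see Thomason \cite{Thomason}, and the fiber of
$\phi-1$ is modelled on Quillen's calculation \cite{Quillen}. Our
contribution is to let the orientation do the work of a realization
functor, and to reduce descent to one short exact sequence.

Sections \ref{sec:category} and \ref{sec:cobordism} list the general
theorems we quote. None of them compares motivic stems with topological
stems, and we use no result of \cite{LevineComp}, \cite{WO} or
\cite{BBX}. The proof occupies sections
\ref{sec:resolution}--\ref{sec:finite}.

\section{The stable motivic homotopy category}
\label{sec:category}

From now on $k$ is a finite or algebraically closed field of exponential
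characteristic $p$, and \emph{$p$ is inverted in all spectra, motivic
spectra and abelian groups}. We treat $\SH$ and $\SH_k$ as stable
$\infty$-categories with units $\bbS$ and $\unit$. We write $HA$ for the
topological Eilenberg--Mac Lane spectrum of a group $A$.

For $E\in\SH_k$, let $\Gamma_wE$ be the spectrum of maps from
$\Sigma^{0,w}\unit$ to $E$. Thus
\begin{equation*}
  \pi_s\Gamma_wE=\pi_{s,w}E,\qquad
  \Gamma_w\Sigma^{a,b}E=\Sigma^a\Gamma_{w-b}E.
\end{equation*}
The functors $\Gamma_w$ preserve limits and colimits. The functor
$\Gamma=\Gamma_0$ is right adjoint to $c$, hence lax symmetric monoidal.
For a prime $\ell\neq p$ we put
$\hG_wE=(\Gamma_wE)\ellcomp=\Gamma_w(E\ellcomp)$.

A motivic spectrum is \emph{$n$-connective} if it is built by colimits
and extensions from spectra $\Sigma^{a,b}\Sigma^\infty X_+$ with $X$
smooth and $a-b\geq n$. It is \emph{$n$-effective} if it is built from
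those with $b\geq n$. Both indices add under smash products and are
preserved by base change. We write $f_nE\to E$ for the universal map from
an $n$-effective spectrum, and $s_nE=f_nE/f_{n+1}E$.

\begin{theorem}[Morel]
  \label{thm:morel}
  If $E$ is $n$-connective, then $\pi_{s,w}E=0$ for $s-w<n$.
\end{theorem}

See Morel \cite{Morel} and Hoyois \cite[Theorem 2.3]{Hoyois}. The
presentation lemma needed over finite fields is proved by Hogadi and
Kulkarni in \cite{HK}.

\begin{theorem}[Levine]
  \label{thm:slice}
  Let $E$ be a finite cell spectrum, with $p$ inverted. For fixed $s$
  and $w$, the map $\pi_{s,w}f_nE\to\pi_{s,w}E$ is zero for all large $n$.
\end{theorem}

This is a special case of \cite[Theorem 4]{LevineConv}, which holds over
every perfect field of finite cohomological dimension.

\section{Motivic cohomology and algebraic cobordism}
\label{sec:cobordism}

\subsection{Motivic cohomology}

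Let $H\in\SH_k$ represent motivic cohomology, so that
$\pi_{s,w}H=H^{-s,-w}(k)$. We have $\Gamma_wH=0$ for $w>0$,
$\Gamma H=H\bbZ[p^{-1}]$ and $\Gamma_{-1}H=\Sigma^{-1}H(k^\times)$; see
\cite[Lectures 3--4]{MVW}. Since $-1$ is a sum of squares in $k$, the
unit $\unit\to H$ is a rational equivalence by results of Morel and of
Cisinski and D{\'e}glise \cite[\S\S16.1--16.2]{CD}. Hence
\begin{equation}
  \label{eq:rational}
  \Gamma\unit\otimes\bbQ\simeq H\bbQ,\qquad
  \Gamma_w\unit\otimes\bbQ\simeq 0\quad\text{for } w>0.
\end{equation}

The Beilinson--Lichtenbaum theorem \cite[Theorem 6.17]{Voevodsky}
identifies $H^{i,t}(k;\bbZ/N)$, for $N$ prime to $p$ and $0\leq t$, with
$H^i_{et}(k;\mu_N^{\otimes t})$ when $i\leq t$. For $i>t$ the group is
zero. It has the following well known consequences.

\begin{lemma}
  \label{lem:cohomology}
  \begin{enumerate}[(a)]
  \item If $k$ is algebraically closed, then $\pi_{**}H\ellcomp$ is the
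    polynomial ring over $\bbZ_\ell$ on any generator of the Tate module
    $\pi_{0,-1}H\ellcomp=T_\ell(k^\times)$.
  \item Let $t\geq 1$ and let $\phi$ be the Frobenius of $\Fqbar$ over
    $\bbF_q$. The groups $H^{i,t}$ of $\bbF_q$ and $\Fqbar$ vanish for
    $i\neq 1$, and the sequence
    \begin{equation*}
      0\to H^{1,t}(\bbF_q)\to H^{1,t}(\Fqbar)
      \xrightarrow{\phi-1}H^{1,t}(\Fqbar)\to 0
    \end{equation*}
    is exact.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) follows by taking $N=\ell^\nu$ and passing to the limit. In
  (b), the rational groups vanish because the higher $K$-groups of
  finite fields are finite \cite{Quillen}. So $H^{i+1,t}$ is the
  {\'e}tale cohomology group $H^i_{et}$ with coefficients in
  $A=\bigoplus_{\ell\neq p}\bbQ_\ell/\bbZ_\ell(t)$ for $i\leq t$, and is
  zero for $i>t$. On the divisible group $A$ the map $\phi-1$ is
  multiplication by $q^t-1$, which is surjective. The {\'e}tale
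  cohomology is therefore concentrated in degree zero, where it is $A$
  over $\Fqbar$ and $\ker(\phi-1)$ over $\bbF_q$.
\end{proof}

\subsection{Algebraic cobordism}

Write $M$ for the $E_\infty$ ring $\MGL$, and $L=\bigoplus L_t$ for the
Lazard ring. We use three facts.

\begin{enumerate}[(M1)]
\item The Thom spectra $M_n$ of the rank zero tautological bundles on the
  Grassmannians $\mathrm{Gr}(n,2n)$ form a sequence
  $\unit=M_0\to M_1\to\cdots$ with colimit $M$. By the Schubert
  decomposition and purity, $M_n/M_{n-1}$ is a finite extension of
  spheres $\Sigma^{2t,t}\unit$ with $t\geq n$. See Hoyois
  \cite[\S3]{Hoyois} and Dugger and Isaksen \cite[\S6]{DI}.

\item The orientation $x\in M^{2,1}(\bbP^\infty)$ has a formal group law
  $\sum a_{ij}x_1^ix_2^j$, classified by a map $L\to\pi_{2*,*}M$. The
  $M$-module $M\wedge M$ is free on the monomials in classes $b_i$ of
  bidegree $(2i,i)$, $i\geq 1$. They are determined by
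  $x_R=\sum_{i\geq 0}b_ix_L^{i+1}$ with $b_0=1$, where $x_L$ and $x_R$
  are the orientations from the two factors. See Naumann, Spitzweck and
  {\O}stv{\ae}r \cite[\S6]{NSO}.

\item We have $f_0M=M$, the spectrum $f_tM$ is $t$-connective, and
  $s_tM\simeq\Sigma^{2t,t}H\otimes L_t$. The map $M\to s_0M=H$ is a map
  of oriented ring spectra, and for $a\in L_t$ the map
  $a:\Sigma^{2t,t}M\to M$ induces $1\otimes a$ on $t$th slices. This is
  the Hopkins--Morel--Hoyois theorem in the form given to it by
  Spitzweck; see \cite{Spitzweck} and
  \cite[Theorems 7.12, 8.5 and Lemma 8.10]{Hoyois}.
\end{enumerate}

The analogue of (M2) holds for $\MU$. Moreover $\pi_*\MU=L$ by Quillen's
theorem, and a complex orientation of a commutative ring spectrum $R$
determines a ring map $\MU\to R$ in the homotopy category which
classifies its formal group law; see Adams \cite[Part II]{Adams}.

\section{The motivic Adams--Novikov resolution}
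\label{sec:resolution}

Let $I$ be the fiber of $\unit\to M$ and let $I^m$ be its $m$th smash
power. There are cofiber sequences $I^{m+1}\to I^m\to M\wedge I^m$, and
(M2) shows that
\begin{equation}
  \label{eq:layers}
  M\wedge I^m\text{ is a sum of spectra }\Sigma^{2t-m,t}M
  \text{ with }t\geq m.
\end{equation}
As for any ring, $I^{m+1}$ is the fiber of
$\unit\to\Tot_m M^{\wedge\bullet+1}$ \cite[Proposition 2.14]{MNN}.
Convergence results of the following kind go back to Hu, Kriz and Ormsby
\cite{HKO}. We include a direct proof.

\begin{proposition}
  \label{prop:convergence}
  For all $w$ we have $\lim_m\Gamma_wI^m\simeq 0$. Consequently
  $\Gamma_w\unit\simeq\Tot\Gamma_wM^{\wedge\bullet+1}$.
\end{proposition}
\begin{proof}
  Fix $s$, $w$ and $m$. By the Milnor sequence, it suffices to show that
  $I^n\to I^m$ is zero on $\pi_{s,w}$ for large $n$. Choose
  $N>\max(0,s-w)$ and let $J$ be the fiber of $\unit\to M_N$. By (M1),
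  $J$ is a finite cell spectrum, both $J$ and $I$ are $0$-connective and
  $1$-effective, and $I/J$ is $N$-connective. Then $I^n/J^n$ is
  $N$-connective for every $n$, so $\pi_{s,w}J^n\to\pi_{s,w}I^n$ is
  surjective by theorem \ref{thm:morel}. Since $J^n$ is $n$-effective,
  the map $J^n\to J^m$ factors through $f_nJ^m$. It is zero on
  $\pi_{s,w}$ for large $n$ by theorem \ref{thm:slice}, and hence so is
  $I^n\to I^m$.
\end{proof}

\section{Stable stems over an algebraically closed field}
\label{sec:closed}

In this section $k$ is algebraically closed and $\ell\neq p$ is a prime.
Put
\begin{equation*}
  C^\bullet=(M^{\wedge\bullet+1})\ellcomp,\qquad R=\Gamma C^0.
\end{equation*}
Then $R$ is an $\ell$-complete $E_\infty$ ring in $\SH$. For a spectrum
$X$, let $X\langle n\rangle$ be its $n$-connective cover.

\subsection{An orientation from roots of unity}

Let $\mu\subset k^\times$ be the group of $\ell$-power roots of unity,
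and choose an embedding $\mu\subset S^1$. The homomorphisms
$\mu\to\bbG_m$ and $\mu\to S^1$ give pointed maps
\begin{equation*}
  \iota:cB\mu\to B\bbG_m\simeq\bbP^\infty,\qquad B\mu\to BS^1=\CP,
\end{equation*}
which respect the multiplications. (For $B\bbG_m\simeq\bbP^\infty$ see
\cite[\S4, 3.7]{MV}.) The second map is a mod $\ell$ homology
equivalence. For an $\ell$-complete motivic spectrum $E$ we therefore get
natural maps
\begin{equation*}
  \iota^*:E^{a,b}\big((\bbP^\infty)^n\big)\to
  (\Gamma_{-b}E)^a(B\mu^n)\cong(\Gamma_{-b}E)^a\big((\CP)^n\big),
\end{equation*}
compatible with products when $E$ is a ring.

\begin{definition}
  Let $\tau\in\pi_{0,-1}C^0$ be the restriction to $S^2\subset\CP$ of
  the reduced class $\iota^*x\in(\Gamma_{-1}C^0)^2(\CP)$.
\end{definition}

We let $L$ and $\tau$ act on $C^n$ through the factor numbered $0$, and
write $b_i^{(j)}$ for the class $b_i$ of the factors $0$ and $j$.

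\begin{lemma}
  \label{lem:MGL}
  We have
  $\pi_{**}C^n=(L\otimes\bbZ_\ell)[\tau,\,b_i^{(j)}\mid i\geq 1,\
  1\leq j\leq n]$. In particular, $\tau:\Gamma C^n\to\Gamma_{-1}C^n$ is
  an equivalence, and for $w\geq 0$ the map
  $\tau^w:\Gamma_wC^n\to\Gamma C^n$ is the $2w$-connective cover.
\end{lemma}
\begin{proof}
  The image of $x$ in $H^{2,1}(\bbP^\infty)$ is the first Chern class.
  Its pull-back to
  $H^{2,1}(cB\mu)=H^1(B\mu;k^\times)=\Hom(\mu,k^\times)$ is the
  inclusion, up to sign. The $\ell$-completion of $B\mu\to Bk^\times$ is
  the equivalence $K(T_\ell\mu,2)\to K(T_\ell(k^\times),2)$. Hence
  $\tau$ maps to a generator of $\pi_{0,-1}H\ellcomp$.

  Filter $\hG_wM$ by the spectra $\hG_wf_tM$, whose connectivity tends
  to infinity by (M3) and theorem \ref{thm:morel}. By lemma
  \ref{lem:cohomology}(a), the layer
  $\Sigma^{2t}\hG_{w-t}H\otimes L_t$ vanishes if $t<w$. Otherwise its
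  only homotopy group is $L_t\otimes\bbZ_\ell\cdot\tau^{t-w}$, in degree
  $2t$. The layers lie in distinct even degrees, so these are the
  homotopy groups of $\hG_wM$. By (M3) the product $a\tau^{t-w}$
  represents $a\otimes\tau^{t-w}$. This proves the case $n=0$.

  The general case follows from (M2), since by connectivity only
  finitely many monomials contribute to each bidegree. The last
  assertions hold because $L[b_i^{(j)}]$ lies in bidegrees $(2t,t)$ with
  $t\geq 0$.
\end{proof}

\begin{proposition}
  \label{prop:cobar}
  There is an equivalence $\MU\ellcomp\simeq R$ of ring spectra in the
  homotopy category. The canonical map of cosimplicial spectra
  $(R^{\wedge\bullet+1})\ellcomp\to\Gamma C^\bullet$ is an equivalence.
\end{proposition}
\begin{proof}
  By lemma \ref{lem:MGL} there is a unique reduced class
  $y\in R^2(\CP)$ with $\iota^*x=\tau y$. It restricts to $1$ on $S^2$
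  by the definition of $\tau$, so it is a complex orientation. Applying
  $\iota^*$ to the formal group law of $x$ and dividing by $\tau$, we
  see that the formal group law of $y$ is
  \begin{equation*}
    \sum\tau^{i+j-1}a_{ij}\,y_1^iy_2^j.
  \end{equation*}
  The associated ring map $\theta:\MU\to R$ thus sends $a\in L_t$ to
  $\tau^ta$. By lemma \ref{lem:MGL} it is an equivalence after
  $\ell$-completion.

  Now consider the composite
  \begin{equation}
    \label{eq:composite}
    \MU^{\wedge n+1}\xrightarrow{\theta^{\wedge n+1}}R^{\wedge n+1}
    \to\Gamma C^n.
  \end{equation}
  Write $x_j$, $y_j$ and $\tau_j$ for the classes coming from the $j$th
  factor of $C^n$. Applying $\iota^*$ to
  $x_j=\sum_i b_i^{(j)}x_0^{i+1}$ gives
  $\tau_jy_j=\sum_i b_i^{(j)}\tau_0^{i+1}y_0^{i+1}$. Restriction to
  $S^2$ shows $\tau_j=\tau_0=\tau$, and so
  \begin{equation*}
    y_j=\sum_i\tau^ib_i^{(j)}y_0^{i+1}.
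  \end{equation*}
  The polynomial generators of $\pi_*\MU^{\wedge n+1}$ over $L$ are the
  coefficients in the same expansion for the orientations of $\MU$. They
  are therefore sent by \eqref{eq:composite} to the classes
  $\tau^ib_i^{(j)}$. By lemma \ref{lem:MGL}, the composite is an
  equivalence after $\ell$-completion. So is $\theta^{\wedge n+1}$, and
  hence so is the second map.
\end{proof}

\subsection{The sphere spectrum}

For $w\geq 0$, define the topological spectrum
\begin{equation*}
  \Phi_{w,\ell}=
  \Tot\big((\MU^{\wedge\bullet+1})\ellcomp\langle 2w\rangle\big).
\end{equation*}

\begin{theorem}
  \label{thm:formula}
  The unit $\bbS\ellcomp\to\hG_0\unit$ is an equivalence, and
  $\hG_w\unit\simeq\Phi_{w,\ell}$ for all $w\geq 0$.
\end{theorem}
\begin{proof}
  Propositions \ref{prop:convergence} and \ref{prop:cobar} give
  $\hG_0\unit\simeq\Tot(R^{\wedge\bullet+1})\ellcomp$. The fiber of the
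  map from $\bbS\ellcomp$ to $\Tot_{m-1}$ is the completed $m$th smash
  power of the fiber of $\bbS\to R$. It is $m$-connective because
  $R\simeq\MU\ellcomp$. This proves the first claim, which is all that
  section \ref{sec:finite} requires.

  For the second claim, we lift $\tau$ to the sphere. The spectrum
  $\hG_{-1}(M\wedge I^m)$ is $m$-connective by \eqref{eq:layers} and
  lemma \ref{lem:MGL}. By proposition \ref{prop:convergence},
  $\hG_{-1}I=\lim_m\hG_{-1}(I/I^m)$ is the limit of a tower of
  $1$-connective spectra. Thus $\pi_{-1}\hG_{-1}I=0$, and $\tau$ lifts
  to $\pi_{0,-1}\unit\ellcomp$. Multiplication by $\tau^w$ is now a
  cosimplicial map $\Gamma_wC^\bullet\to\Gamma C^\bullet$, and it is a
  $2w$-connective cover in each degree. Hence
  \begin{equation*}
    \hG_w\unit\simeq
    \Tot\big((R^{\wedge\bullet+1})\ellcomp\langle 2w\rangle\big).
  \end{equation*}

  As $\theta$ is only multiplicative up to homotopy, we replace $R$ by
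  $\MU$ using the standard double resolution
  \begin{equation*}
    X^{m,n}=(R^{\wedge m+1}\wedge\MU^{\wedge n+1})\ellcomp
    \langle 2w\rangle.
  \end{equation*}
  Fix $m$. In the homotopy category $R^{\wedge m+1}$ is an $\MU$-module,
  and the action supplies extra codegeneracies for the coaugmented
  object
  $(R^{\wedge m+1})\ellcomp\langle 2w\rangle\to X^{m,\bullet}$. Its
  homotopy groups form exact complexes, so the Bousfield--Kan spectral
  sequence is concentrated on the zero line and
  $\Tot X^{m,\bullet}\simeq(R^{\wedge m+1})\ellcomp\langle 2w\rangle$.
  Likewise $(\MU^{\wedge n+1})\ellcomp$ is an $R$-module in the homotopy
  category, so
  $\Tot X^{\bullet,n}\simeq(\MU^{\wedge n+1})\ellcomp\langle 2w\rangle$.
  Totalizing $X^{\bullet,\bullet}$ in the two orders gives the result.
\end{proof}

\begin{corollary}
  \label{cor:integral}
  The unit $\bbS\to\Gamma\unit$ is an equivalence. For $w>0$,
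  \begin{equation*}
    \Gamma_w\unit\simeq
    \bigvee_{\ell\neq p}\Sigma^{-1}\Phi_{w,\ell}\wedge\bbS/\ell^\infty.
  \end{equation*}
\end{corollary}
\begin{proof}
  The unit is an equivalence rationally by \eqref{eq:rational}, and
  modulo each $\ell\neq p$ by theorem \ref{thm:formula}. For $w>0$ the
  spectrum $X=\Gamma_w\unit$ is rationally trivial, so it is the sum of
  the spectra $\Sigma^{-1}X\wedge\bbS/\ell^\infty$. These are unchanged
  when $X$ is replaced by $X\ellcomp\simeq\Phi_{w,\ell}$.
\end{proof}

\section{Stable stems over a finite field}
\label{sec:finite}

Let $k=\bbF_q$, and write $\overline{E}$ for the base change of
$E\in\SH_k$ to $\Fqbar$. The spectra $\unit$, $H$, $M$ and $I$ are
preserved by base change. The Frobenius $\phi$ acts naturally on
$\Gamma\overline{E}$, which is the colimit of the spectra of maps from
$\Sigma^\infty\Spec(\bbF_{q^n})_+$ to $E$. Base change is
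$\phi$-invariant, so it lifts to a natural map
\begin{equation*}
  \Gamma E\to(\Gamma\overline{E})^{h\phi}=
  \operatorname{fib}\big(\phi-1:\Gamma\overline{E}\to\Gamma\overline{E}\big).
\end{equation*}

\begin{definition}
  Let $D(E)$ be the cofiber of $\Gamma E\to(\Gamma\overline{E})^{h\phi}$.
\end{definition}

The functor $D$ is exact and preserves sums. By theorem \ref{thm:morel}
it takes $n$-connective motivic spectra to $(n-1)$-connective spectra.

\begin{proposition}
  \label{prop:cofiber}
  There is a cofiber sequence
  \begin{equation*}
    \Gamma\unit\to\bbS\vee\Sigma^{-1}\bbS\to\Sigma^{-1}H\bbZ[p^{-1}].
  \end{equation*}
\end{proposition}
\begin{proof}
  By corollary \ref{cor:integral} we have
  $\Gamma\overline{\unit}\simeq\bbS$. The unit class is defined over
  $\bbF_q$, so $\phi$ fixes it. Thus $\phi-1$ is null and
  $(\Gamma\overline{\unit})^{h\phi}\simeq\bbS\vee\Sigma^{-1}\bbS$. It
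  remains to identify $D(\unit)$, which we do by passing from $H$ to $M$
  to $\unit$.

  Lemma \ref{lem:cohomology}(b) says that $D(\Sigma^{2t,t}H)=0$ for
  $t\geq 1$. In weight zero, $\Gamma H\to\Gamma\overline{H}$ is an
  equivalence, so $D(H)\simeq\Sigma^{-1}H\bbZ[p^{-1}]$.

  Suppose $t,u\geq 0$ and $t+u\geq 1$. By (M3), $D$ vanishes on
  $\Sigma^{2u,u}s_jM$ for all $j\geq t$. So $D(\Sigma^{2u,u}f_tM)$ is
  equivalent to $D(\Sigma^{2u,u}f_jM)$ for all $j\geq t$. It is
  arbitrarily connective, hence zero. We conclude that $D(M)\simeq D(H)$
  and that $D(\Sigma^{2u,u}M)=0$ for $u\geq 1$.

  By \eqref{eq:layers} we now have $D(M\wedge I^m)=0$ for $m\geq 1$, so
  all the maps in the tower $D(I)\leftarrow D(I^2)\leftarrow\cdots$ are
  equivalences. Its limit is zero by proposition \ref{prop:convergence},
  applied over $\bbF_q$ and over $\Fqbar$. Hence $D(I)=0$ and
  $D(\unit)\simeq D(M)\simeq D(H)$.
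\end{proof}

\begin{remark}
  \label{rem:19}
  For every odd $q$, theorem \ref{thm:finite} gives
  \begin{equation*}
    \pi_{19,0}(\bbF_q)\twocomp\cong(\bbZ/8)^2\oplus\bbZ/2,\qquad
    \pi_{20,0}(\bbF_q)\twocomp\cong\bbZ/8\oplus(\bbZ/2)^2.
  \end{equation*}
  The groups stated in \cite[Proposition 7.16]{WO} for
  $q\equiv 1\bmod 4$ have half these orders, because the Adams
  differential $d_2(\tau^{11}[\tau g])$ is taken there to be nonzero.
  The formulas of that paper in fact show that it vanishes. If
  $q\equiv 1\bmod 8$, they give $d_2(\tau)=0$ and $d_2([\tau g])=0$. If
  $q\equiv 5\bmod 8$, they give $d_2(\tau)=uh_0^2$ and
  $d_2([\tau g])=uh_0h_2e_0$. The Leibniz rule and the relation
  $h_0[\tau g]=\tau h_2e_0$ then yield
  \begin{equation*}
    d_2(\tau^{11}[\tau g])=u\tau^{10}h_0^2[\tau g]+u\tau^{11}h_0h_2e_0=0.
  \end{equation*}
\end{remark}

\end{document}
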